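\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Esc}{Esc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Diophantine statistics on self-similar sets]{Diophantine statistics on self-similar sets: exact dimension formulas}
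\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^d$ be an orientation-preserving self-similar set that satisfies the open set condition and lies in no hyperplane. Consider the points whose diagonal orbit in the space of lattices has all its limiting distributions in an arbitrary prescribed set. We prove that these points have the same Hausdorff codimension in $K$ as in $\R^d$, whenever either codimension is below a constant depending only on $K$. This determines the L\'evy spectrum of the middle-third Cantor set near its maximum. It also shows that, for small $p$, the points of $K$ with escape of mass at least $p$ have dimension exactly $\dim K-pd/(d+1)$.

The main step compares a self-similar measure with its smoothings on exponentially rare events that constrain the orbit at all times. It combines the effective equidistribution theorem of B\'enard, He and Zhang with a mean square estimate obtained by averaging along the flow.
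\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $q_n(\theta)$ for the denominator of the $n$-th convergent of an irrational number $\theta$. For $\beta>0$, put
\[
E(\beta)=\Big\{\theta\in\R\setminus\mathbb Q:\ \lim_{n\to\infty}\frac{\log q_n(\theta)}{n}=\beta\Big\}.
\]
Throughout, $\dim$ denotes Hausdorff dimension, and $\dim\emptyset=0$.

\subsection{The L\'evy Spectrum}

By the theorem of Khintchine and L\'evy, $E(\beta_0)$ has full Lebesgue measure for $\beta_0=\pi^2/(12\log 2)$. The other level sets are also well understood. The function $\beta\mapsto\dim E(\beta)$ is real analytic for $\beta>\log\frac{1+\sqrt5}{2}$, and it takes the value $1$ only at $\beta_0$; see Pollicott and Weiss \cite{PW}, Kesseb\"ohmer and Stratmann \cite{KS}, and Fan, Liao, Wang and Wu \cite{FLWW}.

\subsection{Restriction to Fractals}

Mahler \cite{Mah} asked how well the points of the middle-third Cantor set can be approximated by rationals. Typical points of a self-similar set are now known to behave like typical real numbers \cite{EFS,SW,BHZ1,BHZ2}, and they obey L\'evy's law \cite{ShW,AG}. For exceptional points, one expects that the fractal and the Diophantine condition are independent, so that codimensions add. Bugeaud and Durand \cite{BD} formulated such a conjecture for well approximable numbers. He and Liao \cite{HL} recently proved it, in every dimension, for exponents close to Dirichlet's.

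A well approximable point can be built by imposing conditions at a sparse sequence of scales. An atypical L\'evy constant requires a deviation that persists through all scales. We show that codimensions still add.

Call $K\subset\R^d$ \emph{admissible} if it is the attractor of finitely many orientation-preserving contracting similarities satisfying the open set condition, and it lies in no affine hyperplane. Examples are the middle-third Cantor set, its Cartesian powers, and the Sierpi\'nski gasket and carpet. The contraction ratios may differ, and $\dim K$ may be small.

\begin{thm}\label{thm:levy}
Let $K\subset\R$ be admissible. For all $\beta$ in an open interval containing $\beta_0$,
\[
\dim\big(K\cap E(\beta)\big)=\dim K+\dim E(\beta)-1 .
\]
\end{thm}

\subsection{Escape of Mass in Higher Dimensions}

Let $X=\SL_{d+1}(\R)/\SL_{d+1}(\Z)$ be the space of unimodular lattices, and let $x_0=\Z^{d+1}$. For $t\in\R$ and $\theta\in\R^d$, set
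\[
a_t=\begin{pmatrix}e^{t/(d+1)}I_d&\\&e^{-dt/(d+1)}\end{pmatrix},\qquad
u(\theta)=\begin{pmatrix}I_d&\theta\\&1\end{pmatrix}.
\]
Let $\Delta(x)=\max\{0,-\log\lambda_1(x)\}$, where $\lambda_1(x)$ is the Euclidean length of a shortest non-zero vector of $x$. The escape of mass of $\theta$ is
\[
\Esc(\theta)=\lim_{H\to\infty}\liminf_{T\to\infty}\frac1T\Leb\{t\in[0,T]:\Delta(a_tu(\theta)x_0)\ge H\}.
\]
For $0<p<1$ it is known that
\begin{equation}\label{eq:kklm}
\dim\{\theta\in\R^d:\Esc(\theta)\ge p\}=d-\frac{pd}{d+1}.
\end{equation}
The upper bound is due to Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, and the lower bound to Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. On self-similar sets there are upper bounds; see Khalil \cite{Kh} for full escape and Aggarwal \cite{Ag} for partial escape. We obtain the exact value for small $p$.

\begin{thm}\label{thm:escape}
Let $K\subset\R^d$ be admissible. For all sufficiently small $p>0$,
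\[
\dim\{\theta\in K:\Esc(\theta)\ge p\}=\dim K-\frac{pd}{d+1}.
\]
\end{thm}

\subsection{A Transference Principle}

Both theorems are cases of one statement. Let $\cM$ be the compact convex set of Borel measures on $X$ of mass at most $1$, with the vague topology. Define $\cE_T(x)\in\cM$ by
\[
\cE_T(x)(\varphi)=\frac1T\int_0^T\varphi(a_tx)\,dt .
\]
Let $V(\theta)$ be the set of limit points of $\cE_T(u(\theta)x_0)$ as $T\to\infty$. For $C\subset\cM$, put
\[
\Gen(C)=\{\theta\in\R^d:V(\theta)\subset C\}.
\]
These sets include the generic points of any invariant measure, and the joint level sets of the Birkhoff averages of any family of functions in $C_c(X)$.

\begin{thm}\label{thm:transfer}
Let $K\subset\R^d$ be admissible. There is $\kappa>0$ such that for every $C\subset\cM$,
\[
\min\big\{\kappa,\ \dim K-\dim(K\cap\Gen(C))\big\}=\min\big\{\kappa,\ d-\dim\Gen(C)\big\}.
\]
\end{thm}

The constant $\kappa$ does not depend on $C$, but it is small and we do not compute it. Some threshold is necessary, since the codimension of $\Gen(C)$ can exceed $\dim K$.

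\subsection{Strategy of Proof}

Effective equidistribution \cite{BHZ2} computes the fractal measure of an event that concerns a window of time, provided a much longer unconstrained interval precedes the window. Self-similarity allows several windows to be combined: one freezes the earlier factors on small pieces of the fractal, as in the proof of multi-equidistribution by Aggarwal and Ghosh \cite{AG}. We use this device too. It is not enough by itself, because our events leave no unconstrained intervals, and their measure is exponentially small.

We therefore replace the fractal measure by its smoothings, one scale at a time. The change at scale $e^{-t}$ is governed by a function on $X$ that oscillates rapidly along the unipotent orbits and varies slowly along the flow. The flow dilates unipotent frequencies, so we can average the Fourier transform of the fractal measure over dilations. This idea is familiar from the intersection theorems for randomly placed sets \cite[Ch.~13]{Mat}. It gives a saving in $L^2(X)$, which equidistribution transfers to the given base point. The resulting error is proportional to the Lebesgue probability of the remaining constraints, and this is what permits a comparison of rare events.

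\section{Main results}

\subsection{The dimension of generic points}

Let $B$ be the closed unit ball of $\R^d$. For a Borel set $S\subset X$, put
\[
|S|_u=\sup_{y\in X}\Leb\{v\in B:u(v)y\in S\}.
\]
Give $G=\SL_{d+1}(\R)$ the right-invariant Riemannian metric defined by the Hilbert--Schmidt norm, and give $X$ the quotient metric. Fix $1$-Lipschitz functions $\varphi_1,\varphi_2,\ldots\in C_c(X)$, bounded by $1$, whose span is dense in $C_0(X)$. The norm $\|m\|=\sum_l2^{-l}|m(\varphi_l)|$ induces the topology of $\cM$.

\begin{defn}
For $m\in\cM$ and $L,\e>0$, let
\[
\cA_L(m,\e)=\{x\in X:\ \|\cE_L(x)-m\|\le\e,\ \Delta(x)\le\e L,\ \Delta(a_Lx)\le\e L\},
\]
and set
\[
I(m)=\sup_{\e>0}\ \liminf_{L\to\infty}\ -\frac1L\log|\cA_L(m,\e)|_u\ \in[0,\infty].
\]
For $\sigma>0$, let $\cC_\sigma$ be the closed convex hull of $\{m\in\cM:I(m)\le\sigma\}$.
\end{defn}

No fractal enters this definition.

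\begin{thm}\label{thm:main}
Let $K$ be admissible and $\delta=\dim K$. There is $\kappa_K\in(0,\delta)$ such that for $0<\sigma<\kappa_K$:
\begin{itemize}
\item[(i)] $\dim\{\theta\in K:V(\theta)\cap\cC_\sigma=\emptyset\}\le\delta-\sigma$;
\item[(ii)] $\dim\{\theta\in K:V(\theta)=\{m\}\}\ge\delta-\sigma$ for every $m\in\cC_\sigma$.
\end{itemize}
\end{thm}

\begin{rem}
To deduce Theorem \ref{thm:transfer}, put $\sigma(C)=\inf\{\sigma>0:C\cap\cC_\sigma\ne\emptyset\}$, with $\inf\emptyset=\infty$. By (i), the codimension of $K\cap\Gen(C)$ in $K$ is at least $\min\{\kappa_K,\sigma(C)\}$. By (ii), it is at most $\sigma(C)$ if $\sigma(C)<\kappa_K$. Hence
\[
\min\{\kappa,\ \delta-\dim(K\cap\Gen(C))\}=\min\{\kappa,\sigma(C)\}\qquad(0<\kappa\le\kappa_K).
\]
Apply this both to $K$ and to the admissible set $[0,1]^d$, and note that $\Gen(C)$ is $\Z^d$-periodic.
\end{rem}

\subsection{Smoothing the fractal measure}

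Let $\mu$ be the normalized $\delta$-dimensional Hausdorff measure on $K$, and let $\mu_O$ be its image under $O\in\SO(d)$. Fix a smooth radial probability density $\rho'$ that is supported on $B$ and positive in its interior. Then $\rho=\rho'*\rho'$ is supported on $2B$ and bounded below on $B$. Write $\rho_t(v)=e^{dt}\rho(e^tv)$, and define $\rho'_t$ in the same way.

\begin{defn}
An \emph{$(L,A)$-weight} is a function $\Psi:X\to[0,1]$ such that
\[
|\Psi(x)-\Psi(y)|\le A\sup_{0\le t\le L}\dist(a_tx,a_ty)\qquad(x,y\in X).
\]
\end{defn}

Given $(L,A)$-weights $\Psi_0,\dots,\Psi_{k-1}$ and $x\in X$, we put
\begin{equation}\label{eq:f}
f(\theta)=\prod_{i=0}^{k-1}\Psi_i(a_{iL}u(\theta)x),\qquad \Pi(t)=|S_t|_u,
\end{equation}
where
\[
S_t=\{y\in X:\Psi_i(a_{iL-t}y)>0\text{ for all $i<k$ with $iL\ge t$}\}.
\]
Thus $\Pi(t)$ bounds the Lebesgue probability of the constraints that begin after time $t$.

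\begin{thm}\label{thm:smooth}
There are $c_0\in(0,1)$ and an integer $k_0\ge1$, depending only on $K$, such that for $L\ge1$, $t\ge k_0L$ and $O\in\SO(d)$,
\[
\Big|\int f*(\rho_{t+1}-\rho_t)\,d\mu_O\Big|\ll_{k,A}e^{(d+1)\Delta(x)}\,e^{-c_0t}\,\Pi(t).
\]
\end{thm}

Since $f$ is continuous, telescoping gives, for $t_0\ge k_0L$,
\begin{equation}\label{eq:telescope}
\int f\,d\mu_O=\int f*\rho_{t_0}\,d\mu_O+O_{k,A}\Big(e^{(d+1)\Delta(x)}\sum_{t\in t_0+\Z_{\ge0}}e^{-c_0t}\,\Pi(t)\Big).
\end{equation}

\section{Notation and preliminaries}

Implied constants may always depend on $d$, on $\rho$, and on the similarities defining $K$.

\subsection{The space of lattices}

Let $m_X$ be the Haar probability measure on $X$. The function $\Delta$ is proper, Lipschitz and $\SO(d+1)$-invariant, and $|\Delta(a_tx)-\Delta(x)|\le|t|$. The injectivity radius at $x$ is $\gg e^{-(d+1)\Delta(x)}$, and $m_X\{\Delta\ge H\}\ll e^{-H}$.

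We have $a_tu(v)a_{-t}=u(e^tv)$. Consequently, if $|v|\ll e^{-T}$, then for $0<t\le T$,
\begin{equation}\label{eq:distortion}
t\,\|\cE_t(u(v)x)-\cE_t(x)\|\ll1,\qquad|\Delta(a_tu(v)x)-\Delta(a_tx)|\ll1 .
\end{equation}
Covering a large ball by unit balls gives, for $R\ge1$ and $t\ge0$,
\begin{equation}\label{eq:cover}
\Leb\{v\in RB:u(v)y\in S\}\ll R^d|S|_u,\qquad|a_{-t}S|_u\ll|S|_u .
\end{equation}

Let $Q\subset G$ be the group of matrices whose upper right $d\times1$ block vanishes. For $q\in Q$ near the identity and $t\in\R$,
\begin{equation}\label{eq:stable}
\dist(a_tqx,a_tx)\ll\max\{1,e^{-t}\}\dist(q,1).
\end{equation}
The map $(q,v)\mapsto qu(v)$ is a diffeomorphism of $Q\times\R^d$ onto an open subset of $G$. Hence, for $g\in G$ near the identity and $v\in10B$, we can write
\begin{equation}\label{eq:holonomy}
u(v)g=q(v)\,u(\Theta(v)),\qquad \dist(q(v),1)+\|\Theta-\mathrm{id}\|_{C^1}\ll\dist(g,1),
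\end{equation}
with $q(v)\in Q$. For $O\in\SO(d)$, write $\hat O=\mathrm{diag}(O,1)$. The group $Z=\{a_b\hat O:b\in\R,\ O\in\SO(d)\}$ commutes with the flow.

\subsection{The self-similar set}

For a finite word $w=w_1\cdots w_N$ in the alphabet indexing the similarities $\phi_i$ that define $K$, write
\[
\phi_w(s)=\phi_{w_1}\circ\dots\circ\phi_{w_N}(s)=e^{-t_w}O_ws+b_w,\qquad K_w=\phi_w(K),\qquad p_w=e^{-\delta t_w}.
\]
Let $\cW(t)$ be the set of words with $t_w\ge t$ that have no proper prefix with this property. Such words satisfy $t_w=t+O(1)$. By the open set condition \cite{Hu},
\[
\mu=\sum_{w\in\cW(t)}p_w\,(\phi_w)_*\mu ,
\]
and a ball of radius $e^{-t}$ meets $O(1)$ of the sets $K_w$ with $w\in\cW(t)$. There is also $\alpha\in(0,1]$ such that, for every affine hyperplane $\mathcal H$ and every $r>0$,
\begin{equation}\label{eq:decay}
\mu\{s:\dist(s,\mathcal H)\le r\}\ll r^\alpha ;
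\end{equation}
see \cite[Thm.~2.3]{KLW} and \cite[\S4]{BHZ2}. With $g_w=\hat O_w^{-1}a_{t_w}u(b_w)$, we have
\begin{equation}\label{eq:renorm}
a_{t_w}u(\phi_w(s))=u(O_ws)\,a_{t_w}u(b_w)=\hat O_wu(s)g_w .
\end{equation}

The following is our main external input. Here $\|\Phi\|_{\Lip}$ is the sum of the supremum norm and the Lipschitz constant.

\begin{thm}[{\cite[Thms.~1.2 and 1.3]{BHZ2}}]\label{thm:bhz}
There is $c>0$ such that for every bounded Lipschitz function $\Phi$ on $X$, and all $x\in X$, $t\ge0$ and $N\ge1$,
\begin{align}
\int\Phi(a_tu(\theta)x)\,d\mu(\theta)&=m_X(\Phi)+O\big(\|\Phi\|_{\Lip}\,e^{(d+1)\Delta(x)-ct}\big),\label{eq:flow}\\
\sum_{|w|=N}p_w\Phi(g_wx)&=m_X(\Phi)+O\big(\|\Phi\|_{\Lip}\,e^{(d+1)\Delta(x)-cN}\big).\label{eq:walk}
\end{align}
\end{thm}

In \cite{BHZ2} the errors are stated with a $C^l$-norm and the inverse injectivity radius. The form above follows by mollifying $\Phi$ and decreasing $c$. The estimate \eqref{eq:flow} applies in particular to normalized Lebesgue measure on a cube, where it goes back to Kleinbock and Margulis \cite{KM}.

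Apply \eqref{eq:flow} to a Lipschitz function of $\Delta$, at the base point $\hat O^{-1}x$. This gives, uniformly in $O$ and $H$,
\begin{equation}\label{eq:tail}
\mu_O\{\theta:\Delta(a_tu(\theta)x)\ge H\}\ll e^{-H}+e^{(d+1)\Delta(x)-ct}.
\end{equation}
We set $A_0=(d+2)/c$.

\section{Proof of Theorem \ref{thm:smooth}}

In this section implied constants may depend on $k$ and $A$. Replacing $\Psi_i$ by $\Psi_i(\hat O\,\cdot)$ and $x$ by $\hat O^{-1}x$, we may assume that $O$ is the identity.

Let $\zeta\in(0,1/4)$ be a constant depending only on $K$, to be chosen at the end, and let $k_0=\lceil1/\zeta\rceil$. Put
\[
n=\zeta t\ge L,\qquad r=t-n,\qquad j=\lfloor(t-2n)/L\rfloor,\qquad\Pi=\Pi(t).
\]
Factor $f(\theta)=f_0(\theta)\,W(a_ru(\theta)x)$, where
\[
f_0(\theta)=\prod_{i<\min\{j,k\}}\Psi_i(a_{iL}u(\theta)x),\qquad W(y)=\prod_{j\le i<k}\Psi_i(a_{iL-r}y).
\]
The function $f_0$ involves only times up to $t-2n$, so its Lipschitz constant is $O(e^{r-n})$. The function $W$ involves only times $\ge-2n$, and it vanishes outside $S=a_{-n}S_t$. By \eqref{eq:cover}, for each fixed $R\ge1$ and all $y\in X$,
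\begin{equation}\label{eq:S}
\Leb\{|v|\le Re^{-n}:u(v)y\in S\}\ll_R e^{-dn}\Pi .
\end{equation}
By \eqref{eq:stable}, for $q\in Q$ near the identity,
\begin{equation}\label{eq:W}
|W(qy)-W(y)|\ll e^{2n}\dist(q,1)\big(1_S(y)+1_S(qy)\big).
\end{equation}
If $q\in Z$, then the factor $e^{2n}$ can be omitted.

For a finite signed measure $\nu$ on $\R^d$ and a bounded function $F$ on $X$, write $\nu\star F(y)=\int F(u(v)y)\,d\nu(v)$. Define
\[
\psi=\rho_{n+1}-\rho_n,\qquad D=\psi\star W,\qquad\Phi_h(y)=\int D(hu(s)y)\,d\mu(s)\quad(h\in Z).
\]

\subsection{Regularity}

The bounds in the next lemma all retain the factor $\Pi$.

\begin{lem}\label{lem:regular}
We have $\|D\|_\infty\ll\Pi$ and $\|D\|_{\Lip}\ll e^{2n}\Pi$. Moreover,
\begin{equation}\label{eq:central}
|D(hy)-D(y)|\ll\Pi\dist(h,1)\qquad(h\in Z,\ y\in X).
\end{equation}
\end{lem}

\begin{proof}
The kernel $\psi$ is supported in $2e^{-n}B$, has size $O(e^{dn})$, and has Lipschitz constant $O(e^{(d+1)n})$. The first bound therefore follows from \eqref{eq:S}.

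For the second, it now suffices to compare $D(gy)$ with $D(y)$ when $\e=\dist(g,1)$ is at most a small multiple of $e^{-2n}$. By \eqref{eq:holonomy}, \eqref{eq:W} and \eqref{eq:S},
\[
D(gy)=\int\psi(v)\,W\big(u(\Theta(v))y\big)\,dv+O(e^{2n}\e\Pi).
\]
Take $\Theta(v)$ as the variable of integration. The new kernel is supported in a ball of radius $O(e^{-n})$ about $0$, and it differs from $\psi$ by $O(\e e^{(d+1)n})$. By \eqref{eq:S}, the integral is $D(y)+O(e^n\e\Pi)$.

For \eqref{eq:central}, we may assume that $\e=\dist(h,1)$ is less than a small constant. Now $q(v)=h$ and $\Theta$ is linear. Thus the factor $e^{2n}$ is absent, and the two kernels differ by only $O(\e e^{dn})$. The same computation gives the claim.
\end{proof}

\subsection{The Mean Square Estimate}

\begin{lem}\label{lem:L2}
Let $\gamma=\alpha/16$. Uniformly for $h$ in a compact subset of $Z$,
\[
\|\Phi_h\|_{L^2(m_X)}\ll e^{-\gamma n}\Pi .
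\]
\end{lem}

\begin{proof}
Put $D_h(y)=D(hy)$, so that $\Phi_h=\mu\star D_h$. For $F\in L^2(m_X)$, let $\varsigma_F$ be its spectral measure for the unitary action of $u(\R^d)$. This is a measure on $\R^d$ of mass $\|F\|_2^2$, and $\varsigma_{\nu\star F}=|\hat\nu|^2\varsigma_F$. Composing $F$ with $a_b\hat O$ rotates $\varsigma_F$ and dilates it by $e^b$.

We can write
\[
D=(\rho'_{n+1}-\rho'_n)\star W',\qquad W'=(\rho'_{n+1}+\rho'_n)\star W .
\]
Here $\|W'\|_\infty\ll\Pi$ by \eqref{eq:S}, and the Fourier transform of $\rho'_{n+1}-\rho'_n$ at $\xi$ is $O(e^{-n}|\xi|)$. Hence $\varsigma=\varsigma_{D_h}$ satisfies
\begin{equation}\label{eq:low}
\varsigma(\R^d)\ll\Pi^2,\qquad\varsigma\{|\xi|\le e^{n/2}\}\ll e^{-n}\Pi^2 .
\end{equation}

Let $b_0=e^{-n/4}$. For $0\le b\le b_0$, \eqref{eq:central} gives $\|D_h-D_h\circ a_b\|_\infty\ll b_0\Pi$. Averaging over $b$, we get
\[
\|\Phi_h\|_2^2\ll b_0^2\Pi^2+\int J(\xi)\,d\varsigma(\xi),\qquad J(\xi)=\frac1{b_0}\int_0^{b_0}|\hat\mu(e^b\xi)|^2\,db\le1 .
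\]
Furthermore,
\[
J(\xi)\le\frac1{b_0}\int_1^{1+2b_0}|\hat\mu(\lambda\xi)|^2\,d\lambda
\ll\iint\min\Big\{1,\frac1{b_0|\xi\cdot(s-s')|}\Big\}\,d\mu(s)\,d\mu(s').
\]
Suppose that $|\xi|\ge e^{n/2}$. By \eqref{eq:decay}, the pairs with $|\xi\cdot(s-s')|\le e^{-n/8}|\xi|$ have measure $O(e^{-\alpha n/8})$. For all other pairs the integrand is at most $e^{-n/8}$. Thus $J(\xi)\ll e^{-\alpha n/8}$, and the lemma follows from \eqref{eq:low}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

\begin{proof}
Since $\rho$ is even,
\[
f*(\rho_{t+1}-\rho_t)(\theta)=\int\psi(v)\,f_0(\theta+e^{-r}v)\,W\big(u(v)a_ru(\theta)x\big)\,dv .
\]
Let $w\in\cW(r)$ and $\theta\in K_w$. In this integral $f_0(\theta+e^{-r}v)=f_0(b_w)+O(e^{-n})$. By \eqref{eq:S}, the integral therefore equals
\[
f_0(b_w)D(a_ru(\theta)x)+O(e^{-n}\Pi).
\]
Put $h_w=a_{r-t_w}\hat O_w$. These elements lie in a fixed compact subset of $Z$. Decomposing $\mu$ over $\cW(r)$ and using \eqref{eq:renorm}, we obtain
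\begin{equation}\label{eq:frozen}
\Big|\int f*(\rho_{t+1}-\rho_t)\,d\mu\Big|\le\sum_{w\in\cW(r)}p_w|\Phi_{h_w}(g_wx)|+O(e^{-n}\Pi).
\end{equation}

Let $\gamma'=\gamma/(2\dim Z)$. Choose an $e^{-\gamma'n}$-net $\mathcal Z$ of this compact set with $O(e^{\gamma n/2})$ elements. By \eqref{eq:central},
\[
|\Phi_{h_w}|\le\sum_{h\in\mathcal Z}|\Phi_h|+O(e^{-\gamma'n}\Pi).
\]
The words of $\cW(r)$ have length $\asymp t$. Apply \eqref{eq:walk} to the non-negative function $|\Phi_h|$, once for each possible length. By Lemmas \ref{lem:regular} and \ref{lem:L2}, there is $c_1>0$ depending only on $K$ such that
\[
\sum_{w\in\cW(r)}p_w|\Phi_h(g_wx)|\ll t\big(e^{-\gamma n}+e^{2n+(d+1)\Delta(x)-c_1t}\big)\Pi .
\]
Choose $\zeta$ with $(2+\gamma)\zeta\le c_1$. Then the right side of \eqref{eq:frozen} is $O(te^{(d+1)\Delta(x)-\gamma'n}\Pi)$. The theorem follows with $c_0=\gamma'\zeta/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(i)}

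\subsection{Limit Paths}

A \emph{path} is a pair $P=(M,\eta)$ of maps $M:[0,1]\to\cM$ and $\eta:[0,1]\to[0,\infty)$ that vanish at $0$, such that $\eta$ is $1$-Lipschitz and $M(\tau')-M(\tau)\in(\tau'-\tau)\cM$ for $\tau<\tau'$. With the uniform distance, the paths form a compact metric space. Each $\theta$ and $T>0$ define a path
\[
P_T(\theta):\ \tau\longmapsto\Big(\tau\,\cE_{\tau T}(u(\theta)x_0),\ \tfrac1T\Delta(a_{\tau T}u(\theta)x_0)\Big).
\]
We call the limit points of $P_T(\theta)$ as $T\to\infty$ the \emph{limit paths} of $\theta$. If $P=(M,\eta)$ is one, then $M(1)\in V(\theta)$. Also, for $0<\lambda\le1$, the rescaled path $P^\lambda(\tau)=P(\lambda\tau)/\lambda$ is again a limit path of $\theta$.

A path is \emph{$\sigma$-rare} if it has a neighbourhood $\mathcal U$ with $\mu\{\theta:P_T(\theta)\in\mathcal U\}=O(e^{-\sigma T})$ as $T\to\infty$. In this section implied constants may depend on the path and on the other fixed parameters, but not on $T$.

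\begin{lem}\label{lem:rare}
Let $0<\sigma<\delta$. The set of $\theta\in K$ that have a $\sigma$-rare limit path has dimension at most $\delta-\sigma$.
\end{lem}

\begin{proof}
Cover the $\sigma$-rare paths by countably many open balls whose doubles satisfy the defining estimate. Let $\mathcal U$ be one of these balls. If $\theta$ has a limit path in $\mathcal U$, then $P_T(\theta)\in\mathcal U$ for infinitely many integers $T$.

Let $T$ be large and $w\in\cW(T)$. If $P_T$ maps some point of $K_w$ into $\mathcal U$, then by \eqref{eq:distortion} it maps all of $K_w$ into the double of $\mathcal U$. So there are $O(e^{(\delta-\sigma)T})$ such words, and each $K_w$ has diameter $O(e^{-T})$. The Hausdorff--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Long Excursions}

\begin{lem}\label{lem:excursion}
Let $c_2=1/(2A_0(1+A_0))$, and let $P=(M,\eta)$ be a path. Suppose that $\eta(\tau)=0$, that $\eta>0$ on $(\tau,\tau')$, and that $c_2(\tau'-\tau)>\sigma$. Then $P$ is $\sigma$-rare.
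\end{lem}

\begin{proof}
Choose $\tau_0\in(\tau,\tau')$. Put $\eta_i=\eta(\tau_i)$ and $\tau_{i+1}=\tau_i+A_0\eta_i$, for as long as $\tau_{i+1}<\tau'$. If this sequence is infinite, then its limit is a zero of $\eta$, and so equals $\tau'$. In either case $A_0\sum_{i\ge0}\eta_i\ge\tau'-\tau_0$. Taking $\tau_0$ close to $\tau$, we find $N$ with
\[
\eta_1+\dots+\eta_N\ge\frac{\tau'-\tau}{2A_0}.
\]
Note also that $\eta_{i+1}\le(1+A_0)\eta_i$.

Fix $\e>0$. Call $w\in\cW(\tau_iT)$ \emph{close} if $P_T(\theta)$ is within $\e$ of $P$ for some $\theta\in K_w$. Let $\pi_i$ be the sum of $p_w$ over these words. By \eqref{eq:distortion}, a close word $w\in\cW(\tau_iT)$ satisfies
\[
\Delta(a_{t_w}u(b_w)x_0)\le(\eta_i+\e)T+O(1).
\]
Each close word $w'\in\cW(\tau_{i+1}T)$ extends such a word. Moreover, every $\theta\in K_{w'}$ satisfies
\[
\Delta(a_{\tau_{i+1}T}u(\theta)x_0)\ge(\eta_{i+1}-\e)T-O(1).
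\]
By \eqref{eq:renorm} and \eqref{eq:tail}, for large $T$,
\[
\pi_{i+1}\ll\pi_i\,e^{(d+1)\e T}\big(e^{-\eta_{i+1}T}+e^{-\eta_iT}\big)\ll\pi_i\exp\Big((d+1)\e T-\frac{\eta_{i+1}T}{1+A_0}\Big).
\]
Hence $\pi_N\ll\exp\big(N(d+1)\e T-c_2(\tau'-\tau)T\big)$. Since $\pi_N$ bounds the measure in question, it remains to take $\e$ small.
\end{proof}

\subsection{Comparison with Lebesgue Measure}

An initial part of a path can be much more likely for $\mu$ than for Lebesgue measure. This happens, for example, near a rational point of $K$. The next lemma therefore concerns a terminal part only, and we will iterate it.

\begin{lem}\label{lem:terminal}
Let $0<\sigma<c_0/8$, and let $P=(M,\eta)$ be a path that is not $\sigma$-rare. Suppose that $\eta(1)=0$, and that $\eta$ has a zero in $[\tau,2\tau]$ for every $\tau\in(0,1/2]$. Then there is $\tau\in[0,1/2]$ with
\[
\eta(\tau)=0\quad\text{and}\quad I(m_\tau)\le\sigma,\qquad\text{where }m_\tau=\frac{M(1)-M(\tau)}{1-\tau}.
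\]
\end{lem}

\begin{proof}
Suppose not. As $\tau$ runs over the zeros of $\eta$ in $[0,1/2]$, the measures $m_\tau$ form a compact set on which $I>\sigma$. We have $\cA_\ell(m',\e)\subset\cA_\ell(m,2\e)$ when $\|m'-m\|\le\e$. A finite covering therefore gives $\e>0$ and $\sigma'\in(\sigma,2\sigma)$ such that
\begin{equation}\label{eq:uniform}
|\cA_\ell(m_\tau,\e)|_u\le e^{-\sigma'\ell}
\end{equation}
for all large $\ell$, uniformly over these zeros.

Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be linear in between. Fix a large integer $k$. Put $L=T/k$ and $m^{(i)}=k\big(M(\frac{i+1}k)-M(\frac ik)\big)$, and define
\[
\Psi_i(y)=\chi\big(k\|\cE_L(y)-m^{(i)}\|\big)\ \chi\big(k\,|\Delta(y)/T-\eta(i/k)|\big).
\]
These are $(L,A)$-weights with $A$ independent of $T$. Define $f$ and $\Pi$ by \eqref{eq:f} with $x=x_0$. Then $f(\theta)=1$ whenever $P_T(\theta)$ is within $1/(2k^2)$ of $P$.

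Let $0<t\le T/4$. Choose a zero $\tau$ of $\eta$ with $t\le\tau T\le2t$, and put $\ell=(1-\tau)T$. The blocks $[iL,(i+1)L]$ with $iL\ge\tau T$ cover $[\tau T,T]$, except for an interval of length less than $L$. So if $y\in S_t$ and $z=a_{\tau T-t}y$, then
\[
\|\cE_\ell(z)-m_\tau\|\ll1/k,\qquad\Delta(z)+\Delta(a_\ell z)\ll T/k,
\]
with absolute implied constants. For large $k$ this means that $z\in\cA_\ell(m_\tau,\e)$. By \eqref{eq:cover} and \eqref{eq:uniform},
\[
\Pi(t)\ll e^{-\sigma'(T-2t)}\qquad(0<t\le T/4).
\]
For larger $t$ we use $\Pi(t)\ll1$. Take $t_0=k_0L$. We have $f*\rho_{t_0}\ll\Pi(t_0)$ by \eqref{eq:cover}. Since $\sigma'<c_0/4$, \eqref{eq:telescope} gives
\[
\int f\,d\mu\ll e^{-\sigma'(1-2k_0/k)T}+e^{-\sigma'T}+e^{-c_0T/4}.
\]
For large $k$ this is $O(e^{-\sigma T})$. Thus $P$ is $\sigma$-rare, a contradiction.
\end{proof}

From now on, $\kappa_K=\min\{c_0/8,\ c_2/2,\ \delta/2\}$.

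\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:rare}, it suffices to show that $V(\theta)$ meets $\cC_\sigma$ when $\theta$ has no $\sigma$-rare limit path. By Lemma \ref{lem:excursion}, for every limit path $(M,\eta)$ of such a $\theta$, the function $\eta$ has a zero in $[1/2,1]$. By rescaling, it has a zero in $[\tau,2\tau]$ for every $\tau\in(0,1/2]$. Rescaling once more, we obtain a limit path $P=(M,\eta)$ with $\eta(1)=0$.

Put $\tau_0=1$, and apply Lemma \ref{lem:terminal} successively to the paths $P^{\tau_j}$. This produces zeros $\tau_{j+1}\le\tau_j/2$ of $\eta$ such that
\[
m_j=\frac{M(\tau_j)-M(\tau_{j+1})}{\tau_j-\tau_{j+1}}\quad\text{satisfies}\quad I(m_j)\le\sigma .
\]
We stop if some $\tau_j$ equals $0$. Then $M(1)=\sum_j(\tau_j-\tau_{j+1})m_j$ lies in $\cC_\sigma\cap V(\theta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii)}

\subsection{Changing the Base Point}

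We first remove the supremum from the definition of $I$.

\begin{lem}\label{lem:glue}
There is $A_1\ge1$, depending only on $d$, with the following property. Let $I(m)<\infty$ and $0<\e\le1/A_1$. There are arbitrarily large $L$ such that, whenever $\Delta(y)\le2\e L$,
\[
\Leb\big\{s\in\tfrac12B:\ \|\cE_L(u(s)y)-m\|\le A_1\e,\ \Delta(a_Lu(s)y)\le\e L\big\}\ge e^{-(I(m)+A_1\e)L}.
\]
\end{lem}

\begin{proof}
In this proof implied constants depend only on $d$. There are arbitrarily large $\ell$ for which some $y^*\in X$ satisfies
\[
\Leb\{v\in B:u(v)y^*\in\cA_\ell(m,\e)\}\ge e^{-(I(m)+\e)\ell}.
\]
Necessarily $\Delta(y^*)\le\e\ell+O(1)$. Put $b=A_2\e\ell$ and $L=\ell+b$, where $A_2$ is a large constant. We will take $A_1\ge A_2$, so that $\Delta(y)\le4\e\ell$.

The function $\max\{0,1-\ell\dist(\cdot,y^*)\}$ has Lipschitz norm $O(\ell)$ and Haar integral at least $e^{-O(\e\ell)}$. Apply \eqref{eq:flow} to it, for Lebesgue measure on a fixed cube in $\frac14B$. If $A_2$ is large enough, the set
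\[
\Sigma=\{s\in\tfrac14B:\dist(a_bu(s)y,y^*)<1/\ell\}
\]
has measure at least $e^{-O(\e\ell)}$.

For $s\in\Sigma$, write $a_bu(s)y=gy^*$ with $\dist(g,1)<1/\ell$, and use \eqref{eq:holonomy}. The set of $v\in2B$ with $u(\Theta(v))y^*\in\cA_\ell(m,\e)$ has measure $\gg e^{-(I(m)+\e)\ell}$. For such $v$, put $s'=s+e^{-b}v\in\frac12B$. By \eqref{eq:stable}, the forward orbit of $a_bu(s')y$ stays within $O(1/\ell)$ of that of $u(\Theta(v))y^*$. Therefore, for large $\ell$,
\[
\|\cE_L(u(s')y)-m\|\ll\e,\qquad\Delta(a_Lu(s')y)\le\e\ell+O(1)\le\e L .
\]
By Fubini's theorem in $(s,v)$, the set of $s'\in\frac12B$ with these two properties has measure $\gg\Leb(\Sigma)\,e^{-(I(m)+\e)\ell}$. The lemma follows.
\end{proof}

\subsection{A Lower Bound on the Fractal}

\begin{prop}\label{prop:lower}
Let $I(m)<\kappa_K$, $0<\e<1$ and $H\ge0$. There are arbitrarily large $T$ such that, for all $O\in\SO(d)$ and all $x$ with $\Delta(x)\le H$,
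\[
\mu_O\big\{\theta:\ \|\cE_T(u(\theta)x)-m\|\le\e,\ \Delta(a_Tu(\theta)x)\le\e T\big\}\ge e^{-(I(m)+\e)T}.
\]
\end{prop}

\begin{proof}
Write $I=I(m)$. Fix integers $k_1\ge\max\{k_0,4/c_0\}$ and $k\ge4k_1/\e$. Choose $\e_1\in(0,\e/4)$ such that
\begin{equation}\label{eq:oneblock}
|\cA_L(m,3\e_1)|_u\le e^{-(I-1/k)L}\qquad\text{for all large }L.
\end{equation}
Then choose $\e_2>0$ with $A_1\e_2\le\min\{\e_1/3,1/k\}$. Let $L$ be a large number supplied by Lemma \ref{lem:glue} for $\e_2$, and put $T=kL$ and $t_0=k_1L$. Implied constants below are independent of $L$, $O$ and $x$.

Let $\chi$ be as in the proof of Lemma \ref{lem:terminal}. Take $\Psi_i=1$ for $i<k_1$, and for $k_1\le i<k$ take
\[
\Psi_i(y)=\chi\Big(\frac{\|\cE_L(y)-m\|}{\e_1}\Big)\chi\Big(\frac{\Delta(y)}{\e_1L}\Big)\chi\Big(\frac{\Delta(a_Ly)}{\e_1L}\Big).
\]
These are $(L,A)$-weights with $A\ll1/\e_1$. Define $f$ and $\Pi$ by \eqref{eq:f}. Since $2\e_1+2k_1/k\le\e$, the function $f$ vanishes outside the set in the statement. It therefore suffices to bound $\int f\,d\mu_O$ from below. For $0\le N\le k$, write
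\[
\cA^N(\e')=\bigcap_{0\le i<N}a_{-iL}\,\cA_L(m,\e').
\]

\emph{The error term.} Fix $y\in X$, and cover $B$ with bounded overlap by balls of radius $e^{-L}$ centred in $B$. By \eqref{eq:distortion}, any such ball that meets $\{v:u(v)y\in\cA_L(m,2\e_1)\}$ is contained in $\{v:u(v)y\in\cA_L(m,3\e_1)\}$. Rescaling each of these balls by $e^L$, we get
\[
|\cA^N(2\e_1)|_u\ll|\cA_L(m,3\e_1)|_u\ |\cA^{N-1}(2\e_1)|_u .
\]
By \eqref{eq:oneblock}, it follows that $|\cA^N(2\e_1)|_u\ll e^{-INL+L}$. At least $(T-t)/L-1$ blocks begin at or after time $t$, and $I<1$. So \eqref{eq:cover} gives
\[
\Pi(t)\ll e^{-I(T-t)+2L}\qquad(t\ge t_0).
\]
Since $I<c_0/2$ and $c_0t_0\ge4L$, the error term in \eqref{eq:telescope} is
\begin{equation}\label{eq:error}
\ll e^{-I(T-t_0)-2L}.
\end{equation}

\emph{The main term.} We claim that if $\Delta(y)\le2\e_2L$, then
\[
\Leb\{v\in B:u(v)y\in\cA^N(\e_1)\}\gg e^{-(I+1/k)NL}.
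\]
This is clear for $N=0$. For $N\ge1$, let $s$ belong to the set of Lemma \ref{lem:glue}. The claim for $N-1$ applies to $y'=a_Lu(s)y$. If $v\in B$ and $u(v)y'\in\cA^{N-1}(\e_1)$, then $u(s+e^{-L}v)y\in\cA^N(\e_1)$, by \eqref{eq:distortion} and the choice of $\e_2$. Fubini's theorem completes the induction.

Take $N=k-k_1$, and recall that $\rho\gg1$ on $B$. We find that
\[
f*\rho_{t_0}(\theta)\gg e^{-I(T-t_0)-L}\qquad\text{whenever }\Delta(a_{t_0}u(\theta)x)\le2\e_2L .
\]
By \eqref{eq:tail}, this condition holds on a set of $\mu_O$-measure at least $1/2$ when $L$ is large. So the main term in \eqref{eq:telescope} exceeds the bound \eqref{eq:error} by a factor $\gg e^L$. Hence $\int f\,d\mu_O\gg e^{-IT-L}$. As $L\le\e T/4$, the proposition follows.
\end{proof}

To iterate this estimate, we need the orbit to return to a fixed compact set.

\begin{lem}\label{lem:return}
There is $H>0$ with the following property. Let $I(m)<\kappa_K$ and $\e>0$. There are arbitrarily large $T$ such that, for all $O\in\SO(d)$ and all $x$ with $\Delta(x)\le H$, the words $w\in\cW(T)$ satisfying
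\[
\Delta(a_{t_w}u(Ob_w)x)\le H,\qquad\sup_{s\in K_w}\|\cE_{t_w}(u(Os)x)-m\|\le\e
\]
have total weight $\sum p_w\ge e^{-(I(m)+\e)T}$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:lower} with $\e'$ much smaller than $\e$. Let $T'$ be a large time that it provides, and put $T=(1+A_0\e')T'$. Consider the words $w'\in\cW(T')$ for which $OK_{w'}$ meets the set in the proposition. Their total weight is at least $e^{-(I(m)+\e')T'}$, and they satisfy
\[
\Delta(a_{t_{w'}}u(Ob_{w'})x)\le\e'T'+O(1).
\]
By \eqref{eq:distortion}, every extension $w\in\cW(T)$ of such a word satisfies the second condition of the lemma. By \eqref{eq:distortion}, \eqref{eq:renorm} and \eqref{eq:tail}, the extensions of $w'$ that violate the first condition have weight
\[
\ll p_{w'}\big(e^{-H}+e^{-\e'T'}\big),
\]
with an implied constant depending only on $K$. This is at most $p_{w'}/2$ for a suitable $H=H(K)$ and all large $T'$.
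\end{proof}

\subsection{Construction of Generic Points}

We finish with a concatenation argument of the kind that is standard in the dimension theory of generic points, a subject that goes back to Bowen \cite{Bo}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $m\in\cC_\sigma$. We first choose triples $(m_j,\e_j,T_j)$ for which $I(m_j)\le\sigma$ and the conclusion of Lemma \ref{lem:return} holds. With $R_j=T_1+\dots+T_j$, we require that
\begin{equation}\label{eq:schedule}
\e_j\to0,\qquad T_j\to\infty,\qquad\frac{T_{j+1}}{R_j}\to0,\qquad\frac1{R_j}\sum_{i\le j}T_im_i\to m .
\end{equation}
For each $l\ge1$, approximate $m$ within $1/l$ by a finite convex combination of measures with $I\le\sigma$. For each of these measures take a time $T\ge l$ from Lemma \ref{lem:return}, with $\e=1/l$. Repeating the resulting triples in suitable proportions, we get a finite list whose time-weighted average is within $2/l$ of $m$. Now repeat the $l$-th list until the elapsed time exceeds $l$ times the duration of the $(l+1)$-st list, and then pass to that list. This gives \eqref{eq:schedule}.

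Let $\cG_0$ consist of the empty word. Let $\cG_j$ consist of the words $ww'$, where $w\in\cG_{j-1}$ and $w'$ is provided by Lemma \ref{lem:return} for the triple $(m_j,\e_j,T_j)$, the rotation $O_w$, and the point $x=a_{t_w}u(b_w)x_0$. By \eqref{eq:renorm},
\[
a_{t_{ww'}}u(b_{ww'})x_0=a_{t_{w'}}u(O_wb_{w'})x .
\]
Thus the condition $\Delta(x)\le H$ persists. For $w\in\cG_j$ we have $R_j\le t_w\le R_j+O(j)=(1+o(1))R_j$.

Let $K^*$ be the compact set of points coded by the infinite words all of whose stages lie in the sets $\cG_j$. For $\theta\in K^*$, the empirical measure of the orbit during stage $j$ is within $\e_j$ of $m_j$. So $V(\theta)=\{m\}$ by \eqref{eq:schedule}.

Define a probability measure $\lambda$ on these infinite words by choosing each $w'$ with probability proportional to $p_{w'}$. For $w\in\cG_j$, the cylinder $[w]$ satisfies
\[
\lambda[w]\le p_w\exp\Big(\sum_{i\le j}(\sigma+\e_i)T_i\Big)=p_w\,e^{(\sigma+o(1))R_j}.
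\]
Given any $w\in\cW(t)$, take the first $j$ with $R_j\ge t_w$, and sum over the words of $\cG_j$ that extend $w$. No word of $\cG_j$ is a prefix of another, and $R_j=(1+o(1))t$. Therefore
\[
\lambda[w]\le e^{-(\delta-\sigma-o(1))t},
\]
uniformly in $w$. A ball of radius $e^{-t}$ meets $O(1)$ of the sets $K_w$ with $w\in\cW(t)$. The mass distribution principle, applied to the image of $\lambda$ on $K^*$, gives $\dim K^*\ge\delta-\sigma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:levy} and \ref{thm:escape}}

\begin{proof}[Proof of Theorem \ref{thm:levy}]
Let $d=1$. We count convergents by the lattice observable used in \cite{AG}. For $x\in X$, let $\nu(x)$ be the number of vectors $v=(v_1,v_2)\in x$ with $1\le v_2<e$ such that the rectangle
\[
\{z\in\R^2:|z_1|\le|v_1|,\ |z_2|\le v_2\}
\]
contains no point of $x$ other than $0$ and $\pm v$.

Such a vector is primitive, and $|v_1|\le1$ by Minkowski's theorem. Any $z\in x$ that is not a multiple of $v$ satisfies $1\le|\det(v,z)|\le(1+e)|z|$. It follows that $\nu$ is compactly supported and bounded.

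The function $\nu$ is constant near $x$, unless $x$ has a non-zero vector on a coordinate axis or a vector with $v_2\in\{1,e\}$. Lattices of the first kind diverge in forward or backward time. Lattices of the second kind occur at only countably many times on each orbit. By Poincar\'e recurrence and Fubini's theorem, both sets are null for every finite $a_t$-invariant measure, and so for every $m\in V(\theta)$. Consequently, the limit points of $\cE_T(u(\theta)x_0)(\nu)$ are exactly the numbers $m(\nu)$ with $m\in V(\theta)$.

The vectors of $a_tu(\theta)x_0$ are $(e^{t/2}(q\theta-p),e^{-t/2}q)$ with $(p,q)\in\Z^2$. The rectangle condition says that $(p,q)$ is a best approximation. For irrational $\theta$ these are the convergents, with at most one exception. Each is counted during a time interval of length $2$ that ends at $2\log q$. Thus
\[
\int_0^T\nu(a_tu(\theta)x_0)\,dt=2\,\#\{n:q_n(\theta)\le e^{T/2}\}+O(1).
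\]
Rational numbers have $V(\theta)=\{0\}$. We conclude that
\[
E(\beta)=\Gen\big(\{m\in\cM:m(\nu)=1/\beta\}\big).
\]
Since $\dim E(\beta)\to1$ as $\beta\to\beta_0$ by \cite{PW,KS,FLWW}, Theorem \ref{thm:transfer} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
Let $\omega_H\in C_c(X)$ satisfy $1_{\{\Delta<H\}}\le\omega_H\le1_{\{\Delta<H+1\}}$. Then
\[
1-\Esc(\theta)=\sup_H\ \limsup_{T\to\infty}\cE_T(u(\theta)x_0)(\omega_H)=\sup_H\sup_{m\in V(\theta)}m(\omega_H)=\sup_{m\in V(\theta)}m(X).
\]
Hence $\{\Esc\ge p\}=\Gen(\{m:m(X)\le1-p\})$. For $pd/(d+1)<\kappa$, the result follows from \eqref{eq:kklm} and Theorem \ref{thm:transfer}.
\end{proof}

\end{document}
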